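\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\eL}{e_{\rm LHY}}

\begin{document}

\title{Closed-Form Phase Boundaries of Polarized Rabi-Coupled and Spinor Boson Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Rabi-coupled Bose mixture or a spin-1 gas forms a self-bound droplet only within a limited range of
the fields acting on its internal states. For polarized gases this range has been obtained numerically,
at selected interaction strengths. We determine it in closed form near the mean-field collapse. The
polarization is free to follow the local density, and the error is bounded uniformly in the fields. For
the mixture, all ratios of the intraspecies couplings share one universal phase diagram. The liquid
unbinds continuously above $16/25$ of the critical Rabi frequency and discontinuously below it. At the
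multicritical point between these regimes the effective two- and three-body interactions vanish together,
the allowed range of detunings is widest, and the metastability and liquid-gas critical lines terminate.
The critical atom number diverges at the boundary with exponent $2$, $7/4$ or $3$. For the
antiferromagnetic spin-1 gas we obtain the boundary in the plane of the two Zeeman energies. The
magnetization of this liquid is limited to $|c_0|/6c_1$, parametrically below the value
$\sqrt{|c_0|/c_1}$ allowed by a locked spinor.
\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations decide the fate of a Bose gas whose mean-field (MF) interactions nearly cancel. In a
binary mixture just beyond the collapse threshold, the Lee-Huang-Yang (LHY) energy balances the residual
attraction, and the result is a dilute liquid that needs no trap \cite{Petrov15,Cabrera,Semeghini}. The
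balance is delicate, so weak fields acting on the internal states can change it completely.

A Rabi coupling $\omega_R$ is one such field. It raises the LHY energy and destroys the droplet above a
critical strength \cite{Cappellaro,Chiquillo}. Lavoine \textit{et al.} calculated and measured this
energy at the point of vanishing mean field, and identified its two- and three-body parts
\cite{Lavoine}. A detuning $\delta$ adds a three-body attraction already at the MF level \cite{Hammond}.
In a spin-1 gas, a droplet stabilized by spin fluctuations responds in a similar way to the quadratic
Zeeman energy $q$ \cite{YKOspinor}.

Yo\u{g}urt, Kele\c{s} and Oktel \cite{YKO} extended both problems to polarized gases. They computed droplet
boundaries in the $\omega_R$-$\delta$ plane and in the plane of $q$ and the linear Zeeman energy $p$. Their
calculation is numerical, uses one atom number and one interaction ratio for each system, and locks the
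spinor to a fixed direction. A locked droplet is compared only with a gas of the same polarization,
although evaporating atoms can choose a state of lower energy. Gu and Cui \cite{GuCui} let the polarization
of the bulk mixture vary. They showed that a mismatch between the spinors preferred by the fields and by
the interactions, which they called spin twist, produces a first-order liquid-gas transition. They mapped
its stable, metastable and coexistence regions numerically for chosen parameters.

In this paper we solve for these boundaries analytically, without locking, in the regime of weak residual
attraction where the Bogoliubov theory of droplets is controlled. For the mixture, the droplet boundary and
all the lines found in Ref.~\cite{GuCui} follow from one formula, Eq.~\eqref{U}. They meet at a
multicritical point which, to our knowledge, has not been identified before. We prove that this point is
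also the one of largest detuning, and we derive the divergence of the critical atom number along the
boundary. For the spin-1 gas the boundary is Eq.~\eqref{pc}. As in the works above, our starting point is
the MF plus LHY energy functional. All error bounds refer to that functional, which we do not derive
rigorously from the many-body problem.

Section~\ref{s2} sets up the MF and LHY energies of the mixture, and Sec.~\ref{s3} derives its phase
diagram and critical atom number. Sections~\ref{s4} and \ref{s5} treat the spin-1 gas in the same order.
Section~\ref{s6} gives experimental estimates and compares the two systems. The appendices contain the
longer proofs.

\section{Rabi-Coupled Mixtures: Bogoliubov Theory}
\label{s2}

We set $\hbar$ and the atomic mass to one and use the conventions of Ref.~\cite{YKO}:
\begin{equation}
\hat H=\int d\mathbf x\Big\{\sum_{m}\tfrac12\nabla\hat\Psi_m^\dagger\!\cdot\!\nabla\hat\Psi_m
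+\sum_{m,m'}\frac{g_{mm'}}{2}\hat\Psi_m^\dagger\hat\Psi_{m'}^\dagger\hat\Psi_{m'}\hat\Psi_m
-\omega_R(\hat\Psi_1^\dagger\hat\Psi_2+{\rm H.c.})
-\frac\delta2(\hat\Psi_2^\dagger\hat\Psi_2-\hat\Psi_1^\dagger\hat\Psi_1)\Big\}.
\end{equation}
The couplings $g_{11},g_{22}>0$ need not be equal. We write $g=\sqrt{g_{11}g_{22}}=4\pi a$ and take
$g_{12}<-g$ and $\omega_R\ge0$. The condensate is
$(\psi_1,\psi_2)=\sqrt n\,(\sin\frac\theta2,\cos\frac\theta2)$ with $0\le\theta\le\pi$. Phases can be
omitted, since they only increase the kinetic and Rabi energies.

Two angles compete. The fields favor $\theta_0$ and the interactions favor $\theta_*$, where
\begin{equation}
\Omega\,(\cos\theta_0,\sin\theta_0)=(\delta,2\omega_R),\qquad \Omega=\sqrt{\delta^2+4\omega_R^2},\qquad
\cos\theta_*=\frac{\sqrt{g_{11}}-\sqrt{g_{22}}}{\sqrt{g_{11}}+\sqrt{g_{22}}} .
\end{equation}
We measure energies from the lowest single-atom level, $-\Omega/2$, which is the threshold for evaporation.
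The MF energy density is then
\begin{equation}
e_{\rm MF}=\Omega n\sin^2\frac{\theta-\theta_0}{2}+\frac{gn^2}{2}(z^2-\eta b),\qquad
z=\frac{\cos\theta_*-\cos\theta}{\sin\theta_*},\qquad b=\frac{\sin^2\theta}{\sin^2\theta_*}.
\label{MF}
\end{equation}
Our small parameter $\eta$, and the combination $\rho$ that will measure all errors, are
\begin{equation}
\eta=\frac{|g_{12}|-g}{2g}\sin^2\theta_*,\qquad \rho=\eta+|\cot\theta_*|\sqrt\eta .
\end{equation}
For $g_{11}=g_{22}$ we have $\theta_*=\pi/2$ and $\rho=\eta$. Unless stated otherwise, constants $C$ and
$O(\cdot)$ terms depend only on $g_{11}/g_{22}$, and $\eta$ is assumed sufficiently small.

It is convenient to replace $(\omega_R,\delta)$ by
\begin{equation}
w=\Omega\cos^2\frac{\theta_0-\theta_*}{2},\qquad \zeta_0=2\tan\frac{\theta_0-\theta_*}{2}.
\end{equation}
With $\delta_*=2\omega_R\cot\theta_*$, the detuning at which the twist vanishes, the inverse relations are
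\begin{equation}
\frac{2\omega_R}{\sin\theta_*}=w\Big(1+\zeta_0\cot\theta_*-\frac{\zeta_0^2}{4}\Big),\qquad
(\delta_*-\delta)\sin\theta_*=w\zeta_0 .
\label{map}
\end{equation}

The Bogoliubov spectrum is known \cite{Lavoine,GuCui,YKO}. In the basis formed by the condensate spinor
and its orthogonal partner, $E_\pm^2$ are the eigenvalues of $T(T+2G)$. Here
$T={\rm diag}(\epsilon_k,\epsilon_k+\Delta)$, $\epsilon_k=k^2/2$, $\Delta=2\omega_R/\sin\theta$, and $G$ is
the matrix $g_{mm'}\sqrt{n_mn_{m'}}$ expressed in this basis. Following Refs.~\cite{Petrov15,GuCui}, we
set $g_{12}=-g$ in the fluctuation energy, which makes it real. Then $G$ has rank one, with diagonal
elements $A=gnz^2$ and $B=gnb$. Keeping both branches,
\begin{equation}
\eL=\frac12\int\frac{d^3k}{(2\pi)^3}\Big[E_++E_--2\epsilon_k-\Delta-A-B+\frac{(A+B)^2}{2\epsilon_k}\Big].
\label{LHY}
\end{equation}

For $A=0$ the branches are $\epsilon_k$ and $\sqrt{(\epsilon_k+\Delta)(\epsilon_k+\Delta+2B)}$. The integral
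for this case was evaluated in Ref.~\cite{Lavoine}, Eq.~(4), and equals
\begin{equation}
L(B,\Delta)=\frac{\sqrt2\,B^2}{8\pi}\avg{\sqrt{\Delta+2Bt}},\qquad
\avg{\,\cdots}\equiv\frac8\pi\int_0^1dt\,\sqrt{t(1-t)}\;(\cdots).
\label{L}
\end{equation}
We will use $\avg1=1$, $\avg t=1/2$, $\avg{t^2}=5/16$ and $\lambda\equiv\avg{\sqrt t}=32/15\pi$. We also
define
\begin{equation}
F(x)=\avg{\sqrt{1+xt}}
=\frac{16}{15\pi x^2}\big[2(1+x+x^2)\mathsf E(-x)-(1+x)(2+x)\mathsf K(-x)\big],
\label{F}
\end{equation}
where $\mathsf E$ and $\mathsf K$ are complete elliptic integrals with parameter $-x$. The function $F$ is
increasing and concave. It starts as $1+x/4-5x^2/128$ and grows as $\lambda\sqrt x$.

For a general polarization, Appendix~\ref{aA} shows that
\begin{equation}
\eL\ge L(B,\Delta)\ge0\ \ \text{always},\qquad \eL=L(B,\Delta)\,[1+O(A/B)]\ \ \text{for }A\le B .
\label{LHYbound}
\end{equation}
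Only two consequences are needed below: $\eL\ge0$, and $\eL=L\,[1+O(\eta)]$ when $z^2=O(\eta)$. Any other
treatment of the soft mode with these two properties leads to the same results.

\section{Rabi-Coupled Droplet Without Locking}
\label{s3}

In the local density approximation, a finite cloud has the energy
\begin{equation}
E[\psi]=\int d^3r\Big[\tfrac12|\nabla\psi_1|^2+\tfrac12|\nabla\psi_2|^2+e(n,\theta)\Big],\qquad
e=e_{\rm MF}+\eL ,
\label{functional}
\end{equation}
where both $n$ and $\theta$ depend on position. We call a state self-bound if $E<0$, and denote by $N_c$
the infimum of the atom numbers of such states. A dilation by $\ell>1$ multiplies the kinetic energy by
$\ell$ and the rest by $\ell^3$, so self-bound states exist for every $N>N_c$.

If $e\ge0$ everywhere, no state is self-bound. If $e<0$ at some $(n,\theta)$, a large flat-top profile
with these values is self-bound. The droplet phase is therefore the set of fields for which $e$ takes a
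negative value. Outside it there is not even a metastable localized solution with chemical potential
$\mu\le0$. Indeed, stationarity under dilations \cite{Derrick} gives
$\int\frac12|\nabla\psi|^2+3\int(e-\mu n)=0$, which requires $e<\mu n$ somewhere.

We first minimize over the polarization. Introduce the scaled variables
\begin{equation}
x=\frac{2gn}{w},\qquad s=\sqrt{\frac{w}{w_c}},\qquad u=\frac{\zeta_0^2}{\eta},\qquad w_c=\frac{\eta^2}{2a^2},
\end{equation}
and $\zeta=2\tan\frac{\theta-\theta_*}{2}$. Negative energy requires $z^2<\eta b$, so $\zeta$ is small. The
positive MF terms in Eq.~\eqref{MF} then reduce to $\frac12gn^2Q(\zeta)$, with
\begin{equation}
Q(\zeta)=\zeta^2+\frac{(\zeta-\zeta_0)^2}{x},\qquad
\min_\zeta Q=\frac{\zeta_0^2}{1+x}\quad\text{at}\quad\zeta=\frac{\zeta_0}{1+x}.
\label{Q}
\end{equation}
Adding $L(gn,w)=\frac12gn^2\eta sF(x)$, we arrive at the equation of state
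\begin{equation}
e_0(n)=\frac{\eta gn^2}{2}f(x),\qquad f(x)=-1+sF(x)+\frac{u}{1+x}.
\label{EOS}
\end{equation}
The interaction parameters have been scaled out of $f$.

Appendix~\ref{aB} turns this reduction into a two-sided bound. For all fields with $\Omega>0$ and all
densities,
\begin{equation}
f(x)<-C\rho\ \Longrightarrow\ \min_\theta e(n,\theta)<0\ \Longrightarrow\ f(x)<C\rho .
\label{sandwich}
\end{equation}
Let $\mathcal B$ be the set of $(s,u)$ for which $f$ takes a negative value. By Eq.~\eqref{sandwich}, the
droplet phase of the full functional lies between the dilated sets $(1-C\rho)\mathcal B$ and
$(1+C\rho)\mathcal B$. This includes $\omega_R\to0$, where the twist is not small. The statements below
about the order of the transition, metastability and exponents refer to Eq.~\eqref{EOS}, that is, to the
limit $\eta\to0$ taken first.

We now determine $\mathcal B$ together with the limits of metastability. The signs of the energy, the
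pressure and the compressibility are those of $f_0=f$, $f_1=(xf)'$ and $f_2=\frac12(x^2f)''$, respectively.
Define $F_0,F_1,F_2$ from $F$ by the same operations. Then $f_j=-1+sF_j+u(1+x)^{-j-1}$, so that
\begin{equation}
f_j(x)<0\iff u<Y_j(x)\equiv(1+x)^{j+1}[1-sF_j(x)].
\end{equation}
Differentiation gives
\begin{equation}
Y_j'=(j+1)(1+x)^j\,[1-sH_j(x)],\qquad H_j=F_j+\frac{1+x}{j+1}F_j' .
\end{equation}
Appendix~\ref{aC} proves that each $H_j$ increases strictly from the same value, $H_j(0)=5/4$, to infinity.
Hence $Y_j$ has a single maximum $U_j(s)$, located at $x=0$ if $s\ge4/5$ and at $x>0$ otherwise. It follows
that $f_j$ is negative on a single interval if $u<U_j(s)$, and nowhere if $u\ge U_j(s)$, where
\begin{equation}
\boxed{\;
\begin{aligned}
&U_j=1-s &&\text{for } s\ge\tfrac45,\\
&s=\frac1{H_j(x)},\quad U_j=\frac{(1+x)^{j+2}F_j'(x)}{(j+1)H_j(x)},\quad 0<x<\infty,
&&\text{for } s<\tfrac45 .
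\end{aligned}\;}
\label{U}
\end{equation}
The droplet phase is $\mathcal B=\{0\le u<U_0(s)\}$. It ends at $s=1$, that is, at the critical Rabi
frequency $\omega_c=\frac12w_c\sin\theta_*$. Since $f_1$ is negative on one interval only, the energy per
atom has a unique minimum at nonzero density.

As $u$ rises to $U_0$, the interval on which $f<0$ shrinks to the maximum of $Y_0$. For $s\ge4/5$ the
liquid density therefore vanishes continuously. For $s<4/5$ it jumps to zero from $wx_c/2g$, where
$sH_0(x_c)=1$. The two regimes meet at the multicritical point
\begin{equation}
(s,u)=\Big(\frac45,\frac15\Big):\qquad \omega_R=\frac{16}{25}\,\omega_c,\qquad
|\delta-\delta_*|=\frac{8}{25\sqrt5}\,\frac{\eta^{5/2}}{a^2\sin\theta_*}.
\label{MCP}
\end{equation}

For $s<4/5$ the lines are ordered as $1-s<U_0<U_1<U_2$ (Appendix~\ref{aC}). Table~\ref{tab} lists the
resulting regions. The first four are those found numerically in Ref.~\cite{GuCui}. For $U_0<u<U_2$, the
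energy density is positive and is concave on exactly one interval, which lies away from $n=0$. The Maxwell
construction then gives liquid-gas coexistence at positive pressure, and $u=U_2$ is the line of critical
points. All four lines merge at the point \eqref{MCP}. Above $16\omega_c/25$, spin twist produces neither a
first-order transition nor coexistence at positive pressure.

\begin{table}[h]
\caption{\label{tab}Regions of the phase diagram for $s<4/5$. For $s\ge4/5$ all four lines coincide with
$u=1-s$.}
\begin{ruledtabular}
\begin{tabular}{ll}
$u<1-s$ & self-bound liquid; dilute gas unstable\\
$1-s<u<U_0$ & self-bound liquid; dilute gas metastable\\
$U_0<u<U_1$ & gas; bulk liquid metastable at zero pressure\\
$u>U_1$ & only gas at zero pressure\\
$U_0<u<U_2$ & liquid and gas coexist at a positive pressure\\
\end{tabular}
\end{ruledtabular}
\end{table}

The multicritical point has a second meaning. By Eq.~\eqref{map}, the half-width of the allowed range of
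detunings satisfies $(\delta-\delta_*)^2\sin^2\theta_*=\eta w_c^2\,s^4U_0(s)$. On the continuous branch,
$s^4(1-s)$ decreases for $s>4/5$. On the first-order branch, $U_0'(s)=-(1+x_c)F(x_c)$ and
$U_0=s(1+x_c)^2F'(x_c)$, so
\begin{equation}
\frac{d}{ds}(s^4U_0)=s^4(1+x_c)\big[4(1+x_c)F'(x_c)-F(x_c)\big]>0 .
\end{equation}
The sign follows from $4(1+x)F'=\avg{2t(1+x)/\sqrt{1+xt}}>\sqrt{1+x}>F$ for $x>0$. Thus the droplet phase
is a dome whose top is exactly the multicritical point.

The low-density expansion $e_0=g_2n^2/2+g_3n^3/6+\dots$ explains this coincidence. Its coefficients are
\begin{equation}
g_2=\eta g\,(s+u-1),\qquad
g_3=\frac{6\eta g^2}{w}\Big(\frac s4-u\Big)=3g\,\frac{\partial g_2}{\partial w}\Big|_{\delta-\delta_*}.
\end{equation}
The $s$ terms are the fluctuation-induced repulsions of Ref.~\cite{Lavoine}, and the $u$ terms are the MF
contributions of Refs.~\cite{Hammond,GuCui}. At the top of the curve $g_2=0$ the derivative vanishes, and
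so does $g_3$. A four-body repulsion remains, $f=\frac{27}{160}x^2+O(x^3)$.

At the weak-coupling end of the dome, $s^2U_0\to\max_yy(1-\lambda\sqrt y)=4/27\lambda^2$. For
$g_{11}=g_{22}$ and $\omega_R\to0$, the boundary is therefore
\begin{equation}
|\delta|=\frac{25\pi^2}{3072}\,\frac{\eta^3}{a^2}.
\label{edge}
\end{equation}
This is twice the binding energy per atom of Petrov's liquid \cite{Petrov15}, as required by evaporation
into the lower level. The top of the dome is higher by a factor $1.78/\sqrt\eta$. Between these two
detunings the phase is reentrant: increasing $\omega_R$ first creates the liquid discontinuously and then
dissolves it continuously.

We can also bound the polarization of the liquid. By Eq.~\eqref{Q}, $z^2=\eta Z$ with $Z=u/(1+x)^2$. At
the equilibrium density $f_1=0$ and $f<0$. These imply $f'>0$, hence $Z<sF'\le s/4$, while $f<0$ gives
$s+Z<1$. Therefore
\begin{equation}
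z^2<\eta/5 ,
\end{equation}
and the bound is approached at the multicritical point. A locked spinor would instead remain bound up to
$z^2=\eta$ at weak Rabi coupling.

Finally, we turn to finite droplets. Write $n=w\varphi^2/2g$ and measure lengths in units of
$\xi=\sqrt{2/\eta w}$. The energy built from $e_0$ is then proportional to
$\int[|\nabla\varphi|^2+\varphi^4f(\varphi^2)]$, and we define
\begin{equation}
\nu[f]=\inf\Big\{\int\varphi^2:\ \int\big[|\nabla\varphi|^2+\varphi^4f(\varphi^2)\big]<0\Big\}.
\end{equation}
Appendix~\ref{aD} shows that the critical number of the full functional \eqref{functional}, including the
cost of the spin texture, is
\begin{equation}
N_c=\frac{\nu[f]}{2\pi s\,\eta^{5/2}}\,[1+O(\rho)]
\label{Nc}
\end{equation}
at each fixed point of $\mathcal B$ with $s>0$. The error constant here depends on the point. As the
distance $D=U_0(s)-u$ to the boundary tends to zero,
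\begin{equation}
\nu[f]\simeq
\begin{cases}
\frac12\nu_1\sqrt{5s-4}\;D^{-2}, & 4/5<s<1,\\[3pt]
\nu_2\,(27/160)^{1/4}\,D^{-7/4}, & s=4/5,\\[3pt]
36\pi\,\sigma^3(1+x_c)^3x_c^{-5}\,D^{-3}, & 0<s<4/5 .
\end{cases}
\label{exps}
\end{equation}
Here $\nu_k=\nu[x^k-1]$ are pure numbers. The scaled surface tension is
$\sigma=\int_0^{x_c}\sqrt{xf_c(x)}\,dx$, where $f_c$ denotes $f$ at $u=U_0$. The first line is the known
law for a liquid stabilized by three-body repulsion \cite{Bulgac,Zwerger}, and the last has the familiar
form of a balance between volume and surface energies. At large $N$, the boundary is thus displaced into
the dome by $D\propto N^{-1/2}$, $N^{-4/7}$ and $N^{-1/3}$ in the three cases.

\section{Spin-1 Gases: Bogoliubov Theory in the Antiferromagnetic Phase}
\label{s4}

A spin-1 condensate with density and spin couplings $c_0$ and $c_1$ has the MF energy density
$\frac12n^2(c_0+c_1|\mathbf S|^2)+qn\overline{S_z^2}-pnS_z$. Here $\mathbf S$ is the mean spin per atom, and
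the bar denotes the spinor average. We consider the regime of Ref.~\cite{YKO}, namely $c_0<0<c_1$ and
$q\le0$, and take $p\ge0$ by symmetry. In this section and the next we write
\begin{equation}
\eta=|c_0|/c_1\ll1,\qquad c_1=4\pi a .
\end{equation}
At a given magnetization $m_z=S_z$, the MF energy is minimized by the antiferromagnetic (AF) spinor
$(\sqrt{1+m_z},0,\sqrt{1-m_z})/\sqrt2$. We keep this family and let $m_z$ vary. Measured from the lowest
single-atom level $q-p$,
\begin{equation}
e_{\rm MF}=p\,(1-m_z)\,n+\tfrac12c_1n^2(m_z^2-\eta).
\end{equation}

As for the mixture, we evaluate the fluctuations at the collapse threshold, $c_0=0$. With
$\beta=\sqrt{1-m_z^2}$, the three Bogoliubov branches \cite{Uchino,YKO} become
\begin{equation}
\epsilon_k,\qquad\sqrt{\epsilon_k(\epsilon_k+2c_1n)},\qquad
\sqrt{[\epsilon_k+|q|+(1-\beta)c_1n][\epsilon_k+|q|+(1+\beta)c_1n]} .
\end{equation}
The last two have the form that leads to Eq.~\eqref{L}. Hence
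\begin{equation}
\eL(n,m_z)=L(c_1n,0)+L\big(\beta c_1n,\ |q|+(1-\beta)c_1n\big).
\label{spinLHY}
\end{equation}
Expanding the average in the second term about $t=1/2$ reproduces the two-term approximation used in
Ref.~\cite{YKO}. Differentiating under the average, and using $\avg{t^{-1/2}}<\infty$, gives
$|\partial_\beta\eL|\le C\eL$ for $\beta\ge1/2$. For small $m_z$ it follows that
\begin{equation}
|\partial_{m_z}\eL|\le C|m_z|\,\eL .
\label{dm}
\end{equation}

\section{Polarized Spin-1 Droplet Without Locking}
\label{s5}

The liquid is again self-bound when $e=e_{\rm MF}+\eL$ takes a negative value. If the magnetization is
conserved, $p$ is its Lagrange multiplier. The same condition then says that the majority atoms cannot
evaporate, as for imbalanced binary liquids \cite{Petrov15,He}.

Define
\begin{equation}
q_c=\frac{\eta^2}{2a^2},\qquad s=\sqrt{\frac{|q|}{q_c}},\qquad x=\frac{2c_1n}{|q|},\qquad
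\Phi(x)=F(x)+\lambda\sqrt x ,
\end{equation}
with $q=0$ understood as a limit. The trial value $m_z=0$ gives
\begin{equation}
\frac{e(n,0)}{n}=p-\frac{\eta q_c}{4}\,s^2x\,[1-s\Phi(x)].
\label{e0spin}
\end{equation}

Optimizing $m_z$ changes this only slightly. If $e<0$, then $m_z^2<\eta$ and
$p(1-m_z)<\eta c_1n/2$, so $p<\eta c_1n$. Consequently
$-pm_z+\frac12c_1nm_z^2\ge-p^2/2c_1n\ge-\eta p/2$. Together with Eq.~\eqref{dm}, this gives
\begin{equation}
\frac{e(n,m_z)}{n}\ge(1-C\eta)\Big[p+\frac{\eL(n,0)}{n}\Big]-\frac{\eta c_1n}{2}.
\end{equation}
The droplet phase therefore contains the region in which Eq.~\eqref{e0spin} can be negative. It is
contained in the same region with $\eta$ replaced by $\eta(1+C\eta)$.

The derivative $(x\Phi)'=F_1+\frac32\lambda\sqrt x$ increases strictly from $1$ to infinity. For $s\ge1$
there is no liquid. For $s<1$, Eq.~\eqref{e0spin} has a unique minimum, and the liquid is self-bound for
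$p<p_c$, where
\begin{equation}
\boxed{\;|q|=\frac{q_c}{[(x\Phi)']^2},\qquad
p_c=\frac{\eta q_c}{4}\,\frac{x^2\Phi'}{[(x\Phi)']^3},\qquad 0<x<\infty.\;}
\label{pc}
\end{equation}
The two ends of this curve are
\begin{equation}
p_c(q=0)=\frac{25\pi^2}{24576}\,\frac{\eta^3}{a^2},\qquad
p_c\simeq4\,p_c(0)\Big(1-\sqrt{|q|/q_c}\Big)^3\quad\text{as }|q|\to q_c .
\end{equation}
The density jumps along the whole boundary except at the tip $p=0$, $|q|=q_c$.

To find the magnetization, we combine $\partial_{m_z}e=0$ with Eq.~\eqref{dm} and with
$\eL=O(\eta)c_1n^2$, which holds wherever $e<0$. This gives $m_z=(p/c_1n)[1+O(\eta)]$. On the boundary
\eqref{pc}, to leading order,
\begin{equation}
m_z=\frac\eta2\,\frac{x\Phi'}{(x\Phi)'} ,
\end{equation}
which tends to $\eta/6$ as $q\to0$ and to zero at the tip.

The value $\eta/6$ is a general bound. Equation~\eqref{spinLHY} implies
$n\,\partial_n(\eL/n)\le\frac32\eL/n$ at fixed $m_z$. Zero pressure then requires
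$\eL/n\ge\frac13c_1n(\eta-m_z^2)$, and $e<0$ gives $p(1-m_z)<\eta c_1n/6$. Every self-bound bulk AF liquid
therefore obeys
\begin{equation}
|m_z|\le\frac{|c_0|}{6c_1}\,[1+O(\eta)].
\label{mbound}
\end{equation}
A locked spinor allows $|m_z|$ up to $\sqrt{|c_0|/c_1}$. For $c_1/c_0=-5$, the leading term of
Eq.~\eqref{mbound} is about $0.03$, whereas Ref.~\cite{YKO} finds locked droplets up to $m_z\approx0.3$.
A liquid with so large a magnetization lowers its energy by shedding majority atoms.

\section{Experimental Estimates and Conclusion}
\label{s6}

Consider the $^{39}$K mixture of Ref.~\cite{GuCui}, with $a_{11}=35a_B$, $a_{22}=64a_B$ and
$a_{12}=-53a_B$, where $a_B$ is the Bohr radius. It has $a\approx47a_B$ and $\eta\approx0.06$. Our formulas
give $\omega_c\approx2\pi\times35$~kHz. They place the multicritical point at
$\omega_R\approx2\pi\times22$~kHz and $|\delta-\delta_*|\approx2\pi\times5$~kHz. These are leading-order
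values, and corrections of tens of percent should be expected. The coupling $2\pi\times3.5$~kHz used in
Ref.~\cite{GuCui} corresponds to $s\approx0.3$, consistent with the first-order transition found there.

Near the multicritical point the density is $n\approx3\times10^{15}\,x$~cm$^{-3}$, so losses matter unless
$x$ is small. Because $N_c$ diverges at the boundary, it may be easiest to locate the point in a trapped
gas, through the simultaneous vanishing of $g_2$ and $g_3$. The spin-1 predictions require $c_0<0$, and
hence a way to tune the scattering lengths \cite{YKO}.

The approximations behind the functional improve as $\eta$ decreases. Wherever $e<0$, the expansion
parameters $a\sqrt{gn}$ and $a\sqrt w$ are $O(\eta)$. At fixed $s$, the fluctuations have wavelengths of
order $a/\eta$, short compared with $\xi\propto a/\eta^{3/2}$. The interaction ratios of Ref.~\cite{YKO}
correspond to $\eta=0.25$ for the mixture and $\eta=0.2$ for the spin-1 gas, where our formulas are only a
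guide. We have not treated finite spin-1 droplets or the polar phase $q>0$.

To summarize, the phase boundaries of both polarized liquids follow from the single function $F$. In each
system the field that opens a gap destroys the liquid at an energy of order $\eta^2/a^2$. The systems
differ in their response to the polarizing field. A free spin-1 atom is fully polarized by any $p\ne0$, so
the liquid survives only while $p$ is below its binding energy, of order $\eta^3/a^2$. In the mixture, the
Rabi coupling also holds the free atoms near the spinor of the liquid. This widens the range of detunings
to order $\eta^{5/2}/a^2$, and produces a dome with a multicritical point at its top.

\appendix

\section{Bounds on the LHY integral}
\label{aA}

Write $\int_k=\int d^3k/(2\pi)^3$ and $\int_\omega=\int d\omega/2\pi$. Since $G$ has rank one,
\begin{equation}
\frac{(\omega^2+E_+^2)(\omega^2+E_-^2)}{(\omega^2+\epsilon_k^2)[\omega^2+(\epsilon_k+\Delta)^2]}=1+X,\qquad
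X=\frac{2A\epsilon_k}{\omega^2+\epsilon_k^2}+\frac{2B(\epsilon_k+\Delta)}{\omega^2+(\epsilon_k+\Delta)^2}.
\end{equation}
Elementary integration gives $\int_\omega\ln(1+X)=E_++E_--2\epsilon_k-\Delta$ and $\int_\omega X=A+B$, as
well as
\begin{equation}
\int_\omega X^2=\frac{A^2}{\epsilon_k}+\frac{B^2}{\epsilon_k+\Delta}+\frac{4AB}{2\epsilon_k+\Delta},\qquad
\int_k\Big(\frac1{\epsilon_k}-\frac1{\epsilon_k+y}\Big)=\frac{\sqrt{2y}}{2\pi}.
\end{equation}
With $h(X)=\ln(1+X)-X+X^2/2$, Eq.~\eqref{LHY} becomes
\begin{equation}
\eL=\frac12\int_k\int_\omega h(X)+\frac{\sqrt{2\Delta}}{8\pi}B^2+\frac{\sqrt\Delta}{4\pi}AB .
\end{equation}
The derivative $h'=X^2/(1+X)$ is nonnegative and increasing. Thus $\eL$ increases with $A$, and
$\eL\ge L(B,\Delta)$.

For the upper bound we use $X\le2(A+B)/\epsilon_k$ and $\int_kh'(2y/\epsilon_k)=2y^{3/2}/\pi$. The part of
$X$ proportional to $A$ has frequency integral $A$, so
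\begin{equation}
0\le\eL-L\le\frac{A(A+B)^{3/2}}{\pi}+\frac{AB\sqrt\Delta}{4\pi}.
\end{equation}
Finally, $\Delta+2Bt\ge t(\Delta+2B)$ gives $L\ge\sqrt2\lambda B^2\sqrt{\Delta+2B}/8\pi$. This proves
Eq.~\eqref{LHYbound}.

\section{Minimization over the polarization}
\label{aB}

With $\vartheta=\theta-\theta_*$, the following identities are exact:
\begin{align}
\Omega\sin^2\frac{\theta-\theta_0}{2}&=\frac w4\,(\zeta-\zeta_0)^2\cos^2\frac\vartheta2, &
z&=\zeta\Big(1+\frac\zeta2\cot\theta_*\Big)\cos^2\frac\vartheta2,\nonumber\\
\sqrt b&=\cos\vartheta+\cot\theta_*\sin\vartheta, &
\Delta&=\frac{w}{\sqrt b}\Big(1+\zeta_0\cot\theta_*-\frac{\zeta_0^2}4\Big).
\end{align}
Fix a constant $K$, on which the error terms may depend, and consider the two conditions
\begin{equation}
\text{(a)}\ \ \zeta^2\le K\eta,\qquad\qquad\text{(b)}\ \ \zeta_0^2\le K\eta\,(1+x).
\end{equation}

Under (a), $b=1+O(\rho)$ and $A/B=O(\eta)$, and the positive MF terms equal
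$\frac12gn^2Q(\zeta)[1+O(\rho)]$. If (b) holds too, then $|\Delta+2Bt-w(1+xt)|\le C\rho\,w(1+x)$. Using
$1+xt\ge t(1+x)$, we obtain
\begin{equation}
\big|\sqrt{\Delta+2Bt}-\sqrt{w(1+xt)}\big|\le C\rho\,\sqrt{w(1+x)/t}.
\end{equation}
Now $\avg{t^{-1/2}}$ is finite and $F\ge\lambda\sqrt{1+x}$. Hence $L(B,\Delta)=L(gn,w)[1+O(\rho)]$. With
Eq.~\eqref{LHYbound}, conditions (a) and (b) imply
\begin{equation}
e(n,\theta)=\frac{gn^2}{2}\Big\{[1+O(\rho)]\,\big[Q(\zeta)+\eta sF(x)\big]-[1+O(\rho)]\,\eta\Big\}.
\label{key}
\end{equation}

Suppose first that $f(x)<0$, and choose $\zeta=\zeta_0/(1+x)$. Since $u<1+x$, both conditions hold with
$K=1$. Also $Q+\eta sF=\eta(f+1)$. Equation~\eqref{key} then gives the first implication in
Eq.~\eqref{sandwich}.

Conversely, suppose that $e(n,\theta)<0$. Since $\eL\ge0$, we have $z^2<\eta b\le\eta/\sin^2\theta_*$. The
function $z(\theta)$ is monotonic on $[0,\pi]$ with unit slope at $\theta_*$, so (a) holds. Positivity of
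$\eL$ then also gives $Q(\zeta)\le C\eta$, which implies (b) by Eq.~\eqref{Q}. Equation~\eqref{key} and
$Q+\eta sF\ge\eta(f+1)$ give the second implication.

\section{Monotonicity of $H_j$ and order of the lines}
\label{aC}

With $v=1+xt$, we have $F_j=\avg{\phi_j(v)}$, where
\begin{equation}
\phi_0=v^{1/2},\qquad\phi_1=\tfrac32v^{1/2}-\tfrac12v^{-1/2},\qquad
\phi_2=\tfrac{15}8v^{1/2}-\tfrac34v^{-1/2}-\tfrac18v^{-3/2}.
\end{equation}
Thus $F_j(0)=1$ and $F_j'(0)=(j+1)/4$, so $H_j(0)=5/4$. Each $\phi_j'$ is a positive combination of the
powers $v^{-l-1/2}$ with $0\le l\le j$. In particular $F_j'>0$, $\phi_j''<0$ and $H_j\ge F_j\to\infty$.
Since $(1+x)t\le v$,
\begin{equation}
(j+1)H_j'=\avg{t\big[(j+2)\phi_j'+(1+x)t\,\phi_j''\big]}\ge\avg{t\big[(j+2)\phi_j'+v\phi_j''\big]}>0 .
\end{equation}
The last step holds because each power is multiplied by $j+2-l-\frac12>0$.

Let $s<4/5$. Then $Y_0$ initially increases, so $U_0>1-s$. At $u=U_0$, the function $xf_0$ vanishes at $0$
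and at one positive point, and is positive between them. Its derivative $f_1$ is therefore negative
somewhere, which means $U_0<U_1$. At $u=U_1$ the same argument applies to $x^2f_1$, whose derivative is
$2xf_2$. Hence $U_1<U_2$.

\section{The critical atom number}
\label{aD}

Let $x_+$ be the largest zero of $f$. We use three elementary facts about $\nu[f]$.

(i) Replacing $\varphi$ by $\min(|\varphi|,\sqrt{x_+})$ raises neither the norm nor the energy. Trial
functions can therefore be restricted to $\varphi^2\le x_+$.

(ii) By dilation, multiplying the gradient term by a positive factor multiplies $\nu$ by the $3/2$ power of
that factor. Rescaling the amplitude as well gives
\begin{equation}
\nu[\gamma x^k-D]=\nu_k\,\gamma^{1/2k}D^{-3/2-1/2k}.
\label{scal}
\end{equation}

(iii) For $\varphi^2\le x_+$, the Gagliardo-Nirenberg inequality gives
\begin{equation}
\int\varphi^4\le x_+^{1/3}\int\varphi^{10/3}\le Cx_+^{1/3}\Big(\int\varphi^2\Big)^{2/3}\int|\nabla\varphi|^2 .
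\end{equation}
Since $f\ge-1$, this shows that $\nu>0$. For trial functions of bounded norm, it also shows that adding a
small constant $\kappa$ to $f$ is dominated by an $O(\kappa)$ change of the gradient coefficient. With (ii),
$\nu[f\pm\kappa]=\nu[f]\,[1+O(\kappa)]$ at any fixed point of $\mathcal B$.

\emph{Proof of Eq.~\eqref{Nc}.} The unit of atom number is $w\xi^3/2g=1/(2\pi s\eta^{5/2})$. The gradient
energy density is $\frac12|\nabla\sqrt n|^2+\frac18n|\nabla\theta|^2$. At fixed $u$, condition (b) of
Appendix~\ref{aB} holds for every $x$.

For the upper bound, choose $\zeta=\zeta_0/(1+\varphi^2)$, which satisfies (a). Then
$\varphi|\nabla\theta|\le\frac12|\zeta_0||\nabla\varphi|$, so the spin texture multiplies the gradient
energy by at most $1+\eta u/16$. Equation~\eqref{key} gives $e\le(1+C\rho)\frac12\eta gn^2(f+C\rho)$. Facts
(ii) and (iii) complete this direction.

For the lower bound, drop the term containing $\nabla\theta$. Choose $K$ so large that $\zeta^2>K\eta$
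implies $z^2-\eta b\ge\eta u$. For $\zeta^2\le K\eta$, Eq.~\eqref{key} gives
\begin{equation}
e\ge(1-\kappa)\,\tfrac12\eta gn^2\,(f-\kappa),\qquad\kappa=C\rho .
\label{low}
\end{equation}
Let $\bar x$ be the largest zero of $f-\kappa$. For $x\le\bar x$ we have $sF(x)\le1+\kappa$, so
$f-\kappa\le u$. In this range Eq.~\eqref{low} therefore holds for $\zeta^2>K\eta$ as well. For
$x\ge\bar x$, $e\ge0$ in both cases. Truncating $\varphi$ at $\sqrt{\bar x}$ turns any self-bound state
into a trial function for $\nu[(1-\kappa)(f-\kappa)]$, without increasing its norm. Facts (ii) and (iii)
again apply.

\emph{Proof of Eq.~\eqref{exps} for $s\ge4/5$.} We have $f=f_c-D/(1+x)$, and $x_+\to0$ as $D\to0$. Near
$x=0$, $f_c=\gamma x^k[1+O(x)]$. The constants are $k=1$ and $\gamma=(5s-4)/4$ for $s>4/5$, and $k=2$ and
$\gamma=27/160$ for $s=4/5$. For any $\tau>0$, the function $f$ lies between
$(1\mp\tau)\gamma x^k-(1\pm\tau)D$ on an interval near zero that is independent of $D$. By (i), only this
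interval matters for all three functions once $D$ is small. Apply Eq.~\eqref{scal} and let $\tau\to0$.

\emph{Proof of Eq.~\eqref{exps} for $s<4/5$.} We use the standard interface estimate \cite{Modica}. The
function $f$ is negative on an interval $(x_-,x_+)$ that shrinks to $x_c$. Hence
$P\equiv\max(-x^2f)\simeq P_0\equiv Dx_c^2/(1+x_c)$. Let $V$ be the volume of the set $\varphi^2>x_-$.
Outside this set, $|\nabla\varphi|^2+\varphi^4f\ge2\varphi^2\sqrt f\,|\nabla\varphi|$. The coarea formula and
the isoperimetric inequality give
\begin{equation}
\int\big[|\nabla\varphi|^2+\varphi^4f\big]\ge\sigma_-(36\pi V^2)^{1/3}-PV,\qquad
\sigma_-=\int_0^{x_-}\!\sqrt{xf}\,dx\to\sigma .
\end{equation}
Negative energy thus requires $V>36\pi(\sigma_-/P)^3$, and the norm is at least $x_-V$. This is the lower
bound.

For the upper bound, fix $\tau>0$. Choose a profile $\chi(y)$ that falls from $\sqrt{x_c}$ at $y\le0$ to zero
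at $y\ge\ell$, with $\int[\chi'^2+\chi^4f_c(\chi^2)]\,dy\le\sigma+\tau$. Such a profile is obtained by
cutting off the solution of $\chi'=-\chi^2\sqrt{f_c(\chi^2)}$. Since $f\le f_c$, the function
$\varphi=\chi(r-R)$ has energy at most $4\pi(R+\ell)^2(\sigma+\tau)-\frac{4\pi}3R^3P_0$. This is negative
for $R=3(\sigma+2\tau)/P_0$ when $D$ is small. The norm is at most $\frac{4\pi}{3}(R+\ell)^3x_c$, which
matches the lower bound as $D\to0$ and then $\tau\to0$.

\end{document}
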